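\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stein neighborhoods of graphs]{A short proof of Poletsky's theorem on Stein neighborhoods of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Poletsky proved that a mapping which is locally a uniform limit of
holomorphic mappings on a Stein compact set has a Stein compact graph.
We derive this theorem from Grauert's criterion by writing down one
smooth strictly plurisubharmonic function.
\end{abstract}
\maketitle

\section{Introduction}
Consider a continuous mapping $f$ from a compact subset $K$ of a complex
manifold $N$ into a complex manifold $M$. To approximate or deform $f$ one
wants a Stein neighborhood of its graph, since such a neighborhood embeds
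into a Euclidean space, where mappings can be added. Assume that $K$ is a
{\it Stein compact set}, that is, every neighborhood of $K$ contains an
open Stein one. If $f$ extends holomorphically past $K$, the required
neighborhood is supplied by Siu's theorem \cite{S}, for which Col\c{t}oiu
\cite{C} and Demailly \cite{D1} later gave simpler proofs.

Poletsky \cite[Theorem 3.1]{P} showed that it is enough for $f$ to be
locally a uniform limit of holomorphic mappings. His result is discussed in
\cite[Theorem 32]{FFW} and \cite[\S2]{F2}, and we know of no other proof in
this generality. He first proves a fusion theorem, which patches
plurisubharmonic functions by maxima with control of the error. He then
extends $f$ beyond $K$ and fuses twice: once to cut out a pseudoconvex
neighborhood of the graph, and once more to get a strictly plurisubharmonic
function on it. The fused functions are not smooth, and the conclusion is
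drawn from a theorem of Narasimhan \cite{N}.

Our goal is to replace these constructions by the formula
\[u(z,w)=e^{C\delta(z)}\sum_j\chi_j(z)^2
\bigl(\|\phi_j(w)-g_j(z)\|^2+\eps^2\bigr).\]
Here $\phi_j$ are charts on $M$, $g_j$ are local approximations of
$\phi_j\circ f$, $\chi_j^2$ is a partition of unity and $\delta$ is strictly
plurisubharmonic near $K$. The function $u$ does the work of both fused
functions, so no fusion theorem is needed. It is smooth, so its Levi form
has to be examined only at points lying over $K$, and $f$ is never extended.
The only nonelementary result used in the proof is Grauert's
characterization of Stein manifolds by smooth exhaustion functions. In
particular, we do not use Siu's theorem.

\section{Levi forms}
Multiplication by a cutoff function destroys plurisubharmonicity. However,
if the cutoff is a square, the loss can be bounded without reference to the
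derivatives of the function being cut off. This device comes from the work
of Demailly, who patches almost plurisubharmonic functions $w_j$ by
expressions of the form $\log\sum\theta_j^2e^{w_j}$ (see \cite[\S3]{D2}). It
suits our problem because we have no bounds for the derivatives of the
approximating mappings. We need only its simplest instance, for a single
term.

For a smooth real function $v$ we denote by $Lv$ its Levi form
$\xi\mapsto\sum v_{z_i\bar z_j}\xi_i\bar\xi_j$ and by $|\partial v|^2$ the
form $\xi\mapsto|\partial v(\xi)|^2$. An inequality between forms means that
it holds on every tangent vector.

\begin{Lemma}\label{L:levi}
Let $\psi$ and $\chi\ge0$ be smooth real functions on a complex manifold and
let $h$ be a holomorphic mapping of this manifold into
$\mathbb C^n\setminus\{0\}$. Then
\[L\bigl(e^\psi\chi^2\|h\|^2\bigr)\ge
e^\psi\|h\|^2\bigl(\chi^2L\psi+2\chi L\chi-2|\partial\chi|^2\bigr).\]
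\end{Lemma}
\begin{proof}
At a zero of $\chi$ both $\chi$ and $e^\psi\chi^2\|h\|^2$ have a minimum, so
the right side vanishes and the left side is nonnegative. Where $\chi>0$ our
function equals $e^v$ with $v=\psi+2\log\chi+\log\|h\|^2$. Since
$\log\|h\|^2$ is plurisubharmonic,
\[Le^v\ge e^vLv\ge e^v(L\psi+2L\log\chi).\]
It remains to note that $\chi^2L\log\chi=\chi L\chi-|\partial\chi|^2$.
\end{proof}

Recall that a continuous real function $v$ on a manifold is an {\it
exhaustion function} if all sets $\{v\le t\}$ are compact. The theorem of
Grauert (\cite{G}, see also \cite[Theorem 5.2.10]{H}) states that {\it a
complex manifold is Stein if and only if it has a smooth strictly
plurisubharmonic exhaustion function}.

\section{Stein neighborhoods}
We keep the notation of \cite{P}. A continuous mapping $f:K\to M$ belongs to
$H(K,M)$ if it is a uniform limit on $K$ of mappings into $M$, each
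holomorphic on some neighborhood of $K$. It belongs to $H_{loc}(K,M)$ if
every point of $K$ has a neighborhood $U$ such that the restriction of $f$
lies in $H(K\cap\overline U,M)$. Any smaller neighborhood then has the same
property. Since $f(K)$ is compact, these notions do not depend on the metric
on $M$.

Forstneri\v{c} \cite{F1} used sprays to construct Stein neighborhoods of
graphs over closures of strongly pseudoconvex domains in Stein manifolds. He
also recorded a referee's suggestion that this case can be approached through
Grauert's theorem, and he asked what happens for $f\in H(K,M)$ on an
arbitrary Stein compact set. Poletsky's answer is as follows.

\begin{Theorem}[Poletsky]\label{T:main}
Let $N$ and $M$ be complex manifolds, let $K\subset N$ be a Stein compact set
and let $f\in H_{loc}(K,M)$. Then the graph $\Gamma=\{(z,f(z)):z\in K\}$ is a
Stein compact set in $N\times M$.
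\end{Theorem}
\begin{proof}
{\it Step 1. The covering.} Replacing $N$ by a Stein neighborhood of $K$, we
get a smooth strictly plurisubharmonic function $\delta$ on $N$ with
$0\le\delta\le1$ on $K$. Let $m=\dim M$ and let $\rho$ be a Riemannian
distance on $M$ (truncated at $1$ if $M$ is disconnected).

Charts are locally bi-Lipschitz and $f$ is continuous. Hence we can find open
sets $U_1,\dots,U_k$ covering $K$, holomorphic charts
$\phi_j:B_j\to\mathbb C^m$ on $M$ and $a\ge1$ such that, with
$K_j=K\cap\overline U_j$, we have $f|_{K_j}\in H(K_j,M)$,
$f(K_j)\subset B_j$ and
\[a^{-1}\rho(w,w')\le\|\phi_j(w)-\phi_j(w')\|\le a\rho(w,w'),
\qquad w,w'\in B_j.\]
Take smooth functions $\chi_j\ge0$ on $N$ with compact supports in $U_j$ such
that $\sum\chi_j^2=1$ on $K$. Since $L\delta$ is positive definite and $K$ is
compact, there is $A>0$ such that for all $j$
\begin{equation}\label{e:chi}
2\chi_jL\chi_j-2|\partial\chi_j|^2\ge-A\,L\delta
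\quad\text{at the points of }K.
\end{equation}
We also regard $\delta$ and $\chi_j$ as functions on $N\times M$.

Let $X$ be a relatively compact open neighborhood of $\Gamma$ whose closure
misses the closed sets $K_j\times(M\setminus B_j)$. Every neighborhood of
$\Gamma$ contains such an $X$, so it suffices to find a Stein open set $D$
with $\Gamma\subset D\subset X$. On the compact set
\[T=\overline X\cap(K\times M)\]
the function $d(z,w)=\rho(w,f(z))$ is continuous and vanishes exactly on
$\Gamma$.

\smallskip
{\it Step 2. The function.} Let $\eps>0$. Composing $\phi_j$ with a
sufficiently good approximation of $f$ on $K_j$, we get a holomorphic mapping
$g_j$ of an open set $V_j\supset K_j$ into $\mathbb C^m$ such that
$\|g_j-\phi_j\circ f\|\le\eps$ on $K_j$. The mapping
\[h_j(z,w)=\bigl(\phi_j(w)-g_j(z),\,\eps\bigr)\in\mathbb C^{m+1}\]
is holomorphic on $V_j\times B_j$, and $\|h_j\|\ge\eps$. If $(z,w)\in T$ and
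$z\in K_j$, then $w\in B_j$, and the triangle inequality gives
$\|h_j\|\le ad+2\eps$ and $d\le a(\|h_j\|+\eps)\le2a\|h_j\|$. So at such
points
\begin{equation}\label{e:h}
b^{-1}(d+\eps)^2\le\|h_j\|^2\le b(d+\eps)^2,\qquad\text{where }b=9a^2.
\end{equation}

Put $C=2kAb^2$. Neither $b$ nor $C$ depends on $\eps$. Define
\[u=e^{C\delta}\sum_{j=1}^k\chi_j^2\|h_j\|^2,\]
where the $j$-th term is taken to be $0$ on
$(N\setminus\supp\chi_j)\times M$. This open set and $V_j\times B_j$ cover
$T$, so $u$ is smooth on a neighborhood of $T$. By \eqref{e:h},
\begin{equation}\label{e:u}
b^{-1}(d+\eps)^2\le u\le be^C(d+\eps)^2\quad\text{on }T.
\end{equation}

We claim that $Lu$ is positive definite at each point $(z,w)\in T$. Only the
indices $j$ with $z\in K_j$ contribute to $u$ near this point. Summing over
them and using Lemma \ref{L:levi}, \eqref{e:chi} and \eqref{e:h}, we get
\[e^{-C\delta}Lu\ge
\Bigl(C\sum\chi_j^2\|h_j\|^2-A\sum\|h_j\|^2\Bigr)L\delta
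\ge(Cb^{-1}-kAb)(d+\eps)^2L\delta.\]
Since $Cb^{-1}>kAb$, the form $Lu$ is positive on every vector
$(\xi,\eta)\in T_zN\times T_wM$ with $\xi\ne0$. If $\xi=0$ and $\eta\ne0$,
then directly from the definition of $u$
\[Lu(0,\eta)=e^{C\delta}\sum\chi_j^2\|\partial\phi_j(\eta)\|^2>0.\]
This proves the claim. By continuity, $u$ is strictly plurisubharmonic on an
open set $W\supset T$.

\smallskip
{\it Step 3. The neighborhood.} The compact set $T\cap\partial X$ misses
$\Gamma$, so $d\ge r$ on it for some $r>0$. Put $c=r^2/b$ and fix $\eps$ so
small that $be^C\eps^2<c$. By \eqref{e:u}, we have $u<c$ on $\Gamma$ and
$u>c$ on $T\cap\partial X$. Thus the compact sets $\overline X\setminus W$
and $\partial X\setminus\{p\in W:u(p)>c\}$ miss $K\times M$. Choose a Stein
neighborhood $Z$ of $K$ disjoint from their projections to $N$. Then
$\overline X\cap(Z\times M)\subset W$, and $u>c$ on
$\partial X\cap(Z\times M)$.

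Let $\tau\ge0$ be a smooth plurisubharmonic exhaustion function on $Z$ and
set
\[D=\{(z,w)\in X:\,z\in Z,\ u(z,w)<c\},\qquad
v(z,w)=\tau(z)+\frac1{c-u(z,w)}.\]
The set $D$ is open, $\Gamma\subset D\subset X$, and $v$ is smooth and
strictly plurisubharmonic on $D$. For $t>0$ the sublevel set $\{v\le t\}$ is
contained in
\[\{(z,w)\in\overline X:\,z\in Z,\ \tau(z)\le t,\ u(z,w)\le c-1/t\}.\]
The latter set is compact, and it lies in $D$ because it misses $\partial X$.
Hence $v$ is an exhaustion function, and $D$ is Stein by Grauert's theorem.
\end{proof}

Two ingredients above are taken from \cite{P}: the covering by bi-Lipschitz
charts, and the observation that the distances to the graphs of the local
approximations, once they are kept above $\eps$, are comparable uniformly in
$\eps$. The latter is expressed by \eqref{e:h}. What we add is that a single
weighted sum of their squares is already strictly plurisubharmonic.

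\section{An application}
The functions $u$ are plurisubharmonic near the same set $T$ for all $\eps$.
Letting $\eps\to0$ we can therefore locate the hull of the graph. For a
compact set $E$ in a Stein manifold $D$, let $\widehat E_D$ be the compact
set of those points of $D$ at which $|g|\le\max_E|g|$ for all $g\in\cO(D)$.
The set $E$ is {\it $\cO(D)$-convex} if $\widehat E_D=E$. We use three
classical facts (see \cite[\S\S5.1--5.2]{H}):
\begin{enumerate}
\item[(i)] $\widehat E_D$ is a Stein compact set;
\item[(ii)] every function holomorphic near $\widehat E_D$ is a uniform limit
on $\widehat E_D$ of functions in $\cO(D)$;
\item[(iii)] a smooth plurisubharmonic function on $D$ has the same maximum
on $\widehat E_D$ as on $E$.
\end{enumerate}

\begin{Theorem}
Let $K$ be a compact $\cO(N)$-convex set in a Stein manifold $N$ and let
$f\in H_{loc}(K,M)$. Then the graph $\Gamma$ of $f$ is $\cO(D)$-convex in
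every sufficiently small Stein neighborhood $D$ of $\Gamma$.
\end{Theorem}
\begin{proof}
By (i) the proof of Theorem \ref{T:main} applies, and we keep its notation.
Let $D\subset X$ be any Stein neighborhood of $\Gamma$ and put
$S=\widehat\Gamma_D$. Since $K$ is $\cO(N)$-convex, $S$ lies in $K\times M$
and hence in $T$. Given $\eps>0$, take $u$ and $W$ from Step 2 and use (i) to
find a Stein open set $D'$ with $S\subset D'\subset D\cap W$. By (ii) we have
$S\subset\widehat\Gamma_{D'}$. So (iii) and \eqref{e:u} give
\[b^{-1}d^2\le u\le\max_\Gamma u\le be^C\eps^2\quad\text{on }S.\]
As $\eps$ is arbitrary, $d=0$ on $S$, which means that $S=\Gamma$.
\end{proof}

\end{document}
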